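\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tU}{\widetilde{U}}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\lf}{lf}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}

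\begin{document}

\title[Branching algebras of classical symmetric pairs]{Toric Degenerations for the Branching Algebras of All Classical Symmetric Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the branching algebra of every classical symmetric pair is a flat deformation of the algebra of a finitely generated semigroup. No stable range condition is imposed on the ranks or on the highest weights. The new cases are the restrictions from $SL_n$ to $SO_n$ and $Sp_n$, from $SO_{p+q}$ to $SO_p\times SO_q$, and from $Sp_{p+q}$ to $Sp_p\times Sp_q$. In the symplectic cases the limit is a normal toric variety, while in the orthogonal cases a normal limit need not exist. It follows that toric degenerations also exist for the connected reductive spherical subgroups of the simple classical groups, and for the members of reductive dual pairs. The proof folds a degeneration of the Littlewood--Richardson algebra under an involution.
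\end{abstract}

\maketitle

\section{Introduction}

Let $H\subset G$ be connected complex reductive groups, with maximal unipotent subgroups $U_H$ and $U_G$. The $H$-highest weight vectors in all the irreducible representations $V_G^\lambda$ of $G$ form a ring, the \textit{branching algebra}
\[
\B(G,H)=\C[G/U_G]^{U_H}\cong\bigoplus_{\lambda,\mu}\Hom_H(V_H^\mu,V_G^\lambda).
\]
A \textit{toric degeneration} of $\B(G,H)$ is a flat degeneration, respecting the grading by $(\lambda,\mu)$, to the algebra $\C[S]$ of a finitely generated subsemigroup $S$ of a lattice. It gives bases of all the multiplicity spaces, indexed by $S$ and consisting of products of finitely many fixed highest weight vectors.

This paper concerns the ten families of classical symmetric pairs, whose study through branching algebras was proposed by Howe, Tan and Willenbring \cite{HTW}. Howe, Jackson, Lee, Tan and Willenbring \cite{HJLTW} found toric degenerations for eight of the families in the \textit{stable range}, where the highest weights have few rows compared with the rank; see also \cite{Ki12}. Kim and Yacobi \cite{KY12} degenerated the entire algebra for $(Sp_{2n},Sp_{2n-2})$. Manon \cite{Ma11}, using dual canonical bases \cite{BZ01,Ca02}, did so for diagonal subgroups and Levi subgroups, which account for six of the ten families. The other four are
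\begin{equation}\label{four}
\begin{gathered}
(SL_n,SO_n),\qquad (SO_{p+q},SO_p\times SO_q),\\
(SL_n,Sp_n),\qquad (Sp_{p+q},Sp_p\times Sp_q),
\end{gathered}
\end{equation}
where the subscripts of symplectic groups are even. Outside the stable range, only special cases of these seem to have been treated. The closest work is that of Fei \cite{Fe26}, who shows that $\B(SL_{2m},Sp_{2m})$ is an upper Laurent phenomenon algebra, and constructs a basis indexed by the lattice points of a cone for $m\le5$. Gornitskii \cite{Go24} obtains toric degenerations for a general pair under a finite generation hypothesis, which he verifies in several examples.

\medskip

Our main result, Theorem \ref{main}, is that \textit{the branching algebra of every classical symmetric pair has a toric degeneration}. It holds in all ranks and for all highest weights, including those of the spin groups. For the two symplectic families in (\ref{four}) we also prove that $S$ is the set of lattice points of a rational polyhedral cone. This stronger statement already fails for $(SL_3,SO_3)$. Finally, we extend the main result to subgroups of maximal rank, to centralizers of reductive subgroups, and to reductive spherical subgroups of the classical groups. Symmetric pairs of exceptional type are not considered.

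\medskip

In Section 2, we reduce the four families to one algebra $\HH$ of functions on Lagrangian subspaces. These subspaces are the fixed points of an involution $\sigma$ on the cone over a Grassmannian, and the corresponding algebra $\T$ for the Grassmannian encodes the Littlewood--Richardson rule.

The usual degeneration of $\T$ to the cone of hives is not compatible with $\sigma$. In Section 3, we construct one that is. The idea is to order the vertices of a hive by their distance from the center of symmetry.

In Section 4, we transfer this order to a valuation on $\HH$. Some weights of even orthogonal groups are not restrictions of dominant weights of type $A$. We reach them by showing that the outer automorphisms act linearly on the values.

In Section 5, we prove that the semigroup of values is finitely generated, and that it is saturated in the symplectic case. The main result follows.

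\section{Branching algebras for classical symmetric pairs}

In this section we fix the notion of degeneration and introduce the two algebras used in the rest of the paper.

\subsection{Toric Valuations}

Let $A=\bigoplus_{w\in\Lambda}A_w$ be a domain over $\C$, graded by a lattice $\Lambda$, with finite-dimensional components.

\begin{definition}
A \textbf{toric valuation} on $A$ is a map $v$ from the nonzero homogeneous elements to a totally ordered lattice of finite rank such that
\begin{enumerate}
\item $v(\C^*)=0$, $v(fg)=v(f)+v(g)$, and $v(f+g)\le\max(v(f),v(g))$ whenever $f$, $g$, $f+g$ are nonzero elements of the same $A_w$;
\item $v$ takes exactly $\dim A_w$ values on each $A_w$;
\item the semigroup $S=\{(w,v(f)):0\ne f\in A_w\}$ is finitely generated.
\end{enumerate}
We call $v$ \textbf{saturated} if $S$ is saturated in the group which it generates.
\end{definition}

By the Rees construction (\cite{Ca02,An13}), a toric valuation gives a flat $\Lambda$-graded $\C[t]$-algebra with general fiber $A$ and special fiber $\C[S]$. We will use the following consequence of Gordan's lemma: a subsemigroup of a lattice is finitely generated if it spans the same real cone as one of its finitely generated subsemigroups.

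\begin{lemma}\label{ops}
\begin{enumerate}
\item Toric valuations pass to tensor products, to the subalgebras $A_{\Lambda'}=\bigoplus_{w\in\Lambda'}A_w$ for subgroups $\Lambda'\subset\Lambda$, and to localizations $A[f^{-1}]$ at homogeneous elements, provided the components remain finite-dimensional. These operations preserve saturation.
\item If $\Lambda'$ has finite index and $A_{\Lambda'}$ has a toric valuation, then so has $A$.
\item Let $H\subset L\subset G$. If $\B(G,L)$ and $\B(L,H)$ have toric valuations, then so has $\B(G,H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the new semigroup is a product, an intersection with a subgroup, or the result of inverting one element. For (2), let $N$ be the index and put $v(f)=v(f^N)/N$. If $0\neq f_0\in A_w$, multiplication by $f_0^{N-1}$ embeds $A_w$ in $A_{Nw}$ and shifts $v$ by a constant. This gives the first two conditions, and the third holds because the cone is unchanged.

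For (3), filter $\C[G/U_G]$ by the highest weights for $L$, using a total order which refines dominance. By \cite{Po86} (see \cite[Theorem 1.2]{Ma11}), the associated graded algebra of $\B(G,H)$ is
\[
\bigoplus_{\lambda,\kappa,\mu}\B(G,L)_{\lambda,\kappa}\otimes\B(L,H)_{\kappa,\mu}.
\]
It has a toric valuation $v$ by (1). We assign to $f\in\B(G,H)$ the pair $(\kappa,v)$ of its top component, and order such pairs lexicographically.
\end{proof}

By (1) and (2), the existence of a toric valuation on $\B(G,H)$ is unaffected by central isogenies of $G$.

\subsection{The Algebras $\T$ and $\HH$}

Fix $p,q\ge1$, put $n=p+q$, and let
\[
(n_1,n_2,n_3)=(p,q,n),\qquad V_i=\C^{n_i},\qquad W=V_1\oplus V_2\oplus V_3 .
\]
In the \textit{orthogonal case} we set $\varepsilon=1$ and give each $V_i$ the symmetric form whose matrix is antidiagonal with entries $1$. In the \textit{symplectic case} $p$ and $q$ are even, we set $\varepsilon=-1$, and we give each $V_i$ an antidiagonal symplectic form. Let $\beta$ be the orthogonal sum of the three forms, and let $\theta(g)$ be the inverse of the adjoint of $g\in GL(W)$.

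Let $\tK=\prod SL(V_i)$, and let $\tU\subset \tK$ be the subgroup of lower unitriangular matrices. The group $K=\tK^\theta=K_1\times K_2\times K_3$ is a product of special orthogonal or symplectic groups. It has the maximal unipotent subgroup $U=\tU^\theta$ and the diagonal maximal torus $T$.

Let $X\subset\bigwedge^nW$ be the cone of decomposable vectors, and let $Y\subset X$ be the cone over a connected component of the variety of Lagrangian subspaces of $W$. There is one component in the symplectic case, and there are two in the orthogonal case. We define
\[
\T=\C[X]^{\tU},\qquad \HH=\HH(Y)=\C[Y]^U ,
\]
and write $\rho:\T\to\HH$ for restriction. The polynomial degree $\ell$ will be called the \textit{level}. We grade $\HH$ by the level and by the $T$-weight $\mu=(\mu^1,\mu^2,\mu^3)$, where $f(t\omega)=t^\mu f(\omega)$.

\begin{proposition}\label{reduction}
If $\HH$ has a toric valuation for all $p$ and $q$, then so have the algebras $\B(K_3,K_1\times K_2)$ and $\B(SL_p,K_1)$. The same holds for saturated toric valuations.
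\end{proposition}

\begin{proof}
Let $x\in\HH$ be the coefficient of $\bigwedge^nV_3$. The Lagrangians in our family with $x\ne0$ are graphs of anti-isometries $V_3\to V_1\oplus V_2$, and $K_3$ permutes them simply transitively. Hence $\HH[x^{-1}]=\B(K_3,K_1\times K_2)[x^{\pm1}]$, and Lemma \ref{ops}(1) applies.

For the second algebra we use a form of Gelbart's reciprocity \cite{Ge74}. Take $q=p$, and let $G\cong K_3$ be the connected isometry group of $V_1\oplus V_2$. Then $G/U_G$ is the variety of bases of Lagrangians of $V_1\oplus V_2$ in one family, modulo $U_{GL_p}$. Let $D$ be the determinant of the projection of the basis to $V_1$. A basis with $D\neq0$ amounts to a basis of $V_1$ together with an anti-isometry $V_1\to V_2$, and $K_2$ permutes the anti-isometries which occur simply transitively. Therefore
\[
\C[G/U_G]^{K_2}[D^{-1}]=\C[GL_p/U_{GL_p}].
\]
So $\B(GL_p,K_1)$ is a localization of the part of $\B(G,K_1\times K_2)$ with $\mu^2=0$. Its part with $\lambda_p=0$ is $\B(SL_p,K_1)$.
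\end{proof}

\subsection{Minors and the Involution}

Consider the triangle and the parallelogram
\[
\Delta=\{(a,b,c)\in\Z_{\ge0}^3:a+b+c=n\},\qquad \Pi=\{(a,b,c)\in\Delta:a\le p,\ b\le q\},
\]
and let $\Delta^\circ$ and $\Pi^\circ$ be their sets of interior points. The parallelogram has the central symmetry
\[
\bar u=2o-u,\qquad o=\tfrac12(p,q,n).
\]
We say that $o$ is \textit{integral} if $p$ and $q$ are even. In that case $o\in\Pi^\circ$.

A point of $X$ is the wedge of the columns of a $2n\times n$ matrix, whose rows fall into three blocks. For $u=(u_1,u_2,u_3)\in\Pi$, let $x_u\in\T$ be the maximal minor on the first $u_i$ rows of the $i$-th block, $i=1,2,3$.

\begin{lemma}\label{involution}
There is a linear involution $\sigma$ of $\bigwedge^nW$ which preserves $X$, has $X^\sigma=Y$, and satisfies $\sigma g=\theta(g)\sigma$ for $g\in SL(W)$. It acts on $\T$, and
\[
\sigma(x_u)=\epsilon_ux_{\bar u}
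\]
for constants with $\epsilon_u\epsilon_{\bar u}=1$.
\end{lemma}

\begin{proof}
Define the Hodge star by $\omega'\wedge*\omega=\beta(\omega',\omega)\,\mathrm{vol}$. It intertwines $g$ and $\theta(g)$, so its square is a scalar. It sends the line of an $n$-dimensional subspace $E$ to that of $E^\perp$, so its decomposable eigenvectors are the Lagrangian ones. The eigenvalue is constant on each family. In the orthogonal case the two families have opposite eigenvalues, because a reflection exchanges them and anticommutes with $*$. We take for $\sigma$ the multiple of $*$ which fixes $Y$. The last assertions hold because the forms are antidiagonal.
\end{proof}

\begin{lemma}\label{slice}
The open subset of $X$ on which all $x_{(a,0,n-a)}$ and $x_{(p,b,q-b)}$ are nonzero is $\tU$-equivariantly isomorphic to $\tU\times Z$, where $Z$ is affine of dimension $|\Pi|$.
\end{lemma}

\begin{proof}
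A point with $x_{(0,0,n)}\ne0$ is a nonzero multiple of the wedge of the columns of $\binom{g}{1}$, for a unique $n\times n$ matrix $g$. Reverse the order of the columns of $g$. The other conditions then say that $g$ has a Gauss decomposition $g^-g^0g^+$. The first two factors of $\tU$ act on $g^-$ by left multiplication, and the third acts simply transitively on $g^+$. We define $Z$ by requiring $g^+$ and the two diagonal blocks of $g^-$ to be identity matrices. Its dimension is $1+n+pq=|\Pi|$.
\end{proof}

\section{Standard monomials for $\T$}

In this section we construct a filtration of $\T$ which is preserved by $\sigma$, and show that its associated graded algebra has a basis of standard monomials. For the language of cluster algebras we refer to \cite{FZ07}.

\subsection{The Generic Basis}

Let $\T_n$ be the algebra defined in the same way as $\T$, but for $3n\times n$ matrices with three blocks of $n$ rows. It contains a minor $x_u$ for each $u\in\Delta$. These are the coordinates of Fock and Goncharov \cite{FG06}, and they are algebraically independent. The algebra $\T_n$ is graded by the degrees in the rows, and $\T$ is its part of degree zero in the added rows.

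By Lemma \ref{slice}, every element of $\T$ is algebraic over $\C(x_u:u\in\Pi)$. Consequently, if an element of $\T$ is a Laurent polynomial in the $x_u$, it involves only those with $u\in\Pi$.

Put
\[
\xi_1=(0,1,-1),\qquad\xi_2=(-1,0,1),\qquad\xi_3=(1,-1,0).
\]
The \textit{hive quiver} has vertices $\Delta$, arrows $u\to u+\xi_i$, and mutable vertices $\Delta^\circ$. With the $x_u$ it forms a seed $t_0$. For a seed $t$ obtained from $t_0$ by mutations, and $k\in\Delta^\circ$, we write the exchange relation as $x_{t,k}x'_{t,k}=P^+_{t,k}+P^-_{t,k}$, where $P^+_{t,k}$ is the product over the arrows leaving $k$. We put $y_{t,k}=P^+_{t,k}/P^-_{t,k}$. The index $t_0$ is omitted, so that
\[
y_u=\prod_{i=1}^3\frac{x_{u+\xi_i}}{x_{u-\xi_i}} .
\]
This has degree zero in every row.

By a \textit{module} we mean a finite-dimensional graded vector space $M=\bigoplus_{u\in\Delta^\circ}M_u$ with three commuting operators of degrees $\xi_1,\xi_2,\xi_3$. We set
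\[
F_M=\sum_e\chi(\Gr_e(M))\,y^e,
\]
where $\Gr_e(M)$ is the variety of graded submodules with dimension vector $e$, and $\chi$ is the Euler characteristic.

\begin{theorem}[Fei \cite{Fe17}, Plamondon \cite{Pl13}]\label{generic}
With suitable signs for the $x_u$, there is a set $\mathbf B$ of Laurent polynomials in the $x_u$, $u\in\Delta$, with the following properties.
\begin{enumerate}
\item Each $b\in\mathbf B$ equals $x^gF_M$ for some $g\in\Z^\Delta$ and some module $M$.
\item For each seed $t$ there is a bijection $g_t:\mathbf B\to\Z^\Delta$ such that $b=x_t^{g_t(b)}F_{t,b}(y_t)$, where $F_{t,b}$ is a polynomial with constant term $1$.
\item Under mutation at $k$, the monomial $x_t^{g}$, $g=g_t(b)$, changes by the tropical rule: $x_{t,k}$ is replaced by $P^+_{t,k}/x'_{t,k}$ if $g_k\ge0$, and by $P^-_{t,k}/x'_{t,k}$ if $g_k\le0$.
\item The elements $b$ with $g_{t_0}(b)$ in a certain rational polyhedral cone form a basis of $\T_n$.
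\end{enumerate}
\end{theorem}

Here $\mathbf B$ is the set of generic cluster characters of the hive quiver with its potential, whose Jacobian relations are the commutation relations above. The potential is rigid and has a finite-dimensional Jacobian algebra \cite{Fe17}. Statements (2) and (3) express the invariance of generic characters under mutation (\cite{Pl13}; see \cite{Qi24} for the form with coefficients). Statement (4) is the basis theorem of \cite{Fe17}, and the cone is a form of the cone of hives.

Our conventions differ from those of \cite{Fe17} in three harmless ways. We have adjoined the three corner minors as free variables. We use submodules in place of quotients, which amounts to dualizing. Lastly, the orientation of the quiver may be reversed by exchanging two blocks of rows.

We need one consequence of (2) and (3). If $g=g_t(b)$ and $j=\max(-g_k,0)$, then
\begin{equation}\label{edge}
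F_{t,b}(0,\dots,0,y_{t,k},0,\dots,0)=(1+y_{t,k})^{j}.
\end{equation}
Indeed, let $t'$ be the mutated seed, and put $y=y_{t,k}$ and $j'=\max(g_k,0)$. Then
\[
F_{t,b}(y_t)\,(1+y)^{-j}=F_{t',b}(y_{t'})\,(1+y^{-1})^{-j'} .
\]
We have $y_{t',k}=y^{-1}$, and $y_{t',i}\in y_{t,i}\,\C(y)$ for $i\ne k$. Set $y_{t,i}=0$ for $i\ne k$. The left side then has poles only at $y=-1,\infty$, and the right side only at $y=-1,0$. Since $jj'=0$, there is no pole at all, and both sides equal $1$.

\begin{lemma}\label{support}
The $y_u$ are multiplicatively independent. If $x^gF_M\in\T$, then $M$ is supported on $\Pi^\circ$.
\end{lemma}

\begin{proof}
Let $0\ne e\in\Z^{\Delta^\circ}$, and let $(a,b,c)$ be the lexicographically largest point of its support. Then $x_{(a+1,b,c-1)}$ occurs in $y^e$, since no other point of the support is adjacent to it. This proves the first claim. For the second, take $e=\dim M$. Both $x^g$ and $x^gy^e$ occur in $x^gF_M$, so $a+1\le p$. The second coordinate is treated in the same way.
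\end{proof}

\subsection{Lexicographic Orders}

If $o$ is integral, let
\[
\LL=\C[x_u^{\pm1}:u\in\Delta,\ u\ne o][x_o,x_o'],\qquad x_ox_o'=P_o^-(1+y_o).
\]
Otherwise let $\LL=\C[x_u^{\pm1}:u\in\Delta]$. In the first case $\LL$ is the intersection of the Laurent rings of $t_0$ and of its mutation at $o$ \cite{BFZ05}. So $\mathbf B\subset\LL$ in both cases. The units of $\LL$ are the scalar multiples of the Laurent monomials in the $x_u$ with $u\neq o$.

\begin{definition}
A \textbf{standard monomial} is a Laurent monomial in the $x_u$ with $u\ne o$, multiplied, if $o$ is integral, by a nonnegative power of either $x_o$ or $x_o'$.
\end{definition}

Enumerate $\Delta^\circ$ as $k_1,\dots,k_r$, with $k_1=o$ if $o$ is integral. Choose arbitrary signs, and extend $y_{k_1}^{\pm1},\dots,y_{k_r}^{\pm1}$ to a rational basis of the group of Laurent monomials. We order the monomials lexicographically in this basis, with later basis elements more significant than earlier ones.

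Write $\lm(f)$ for the largest monomial of $f$. Let $\lf(f)$ be the sum of the terms of $f$ whose monomials lie in $\lm(f)\,y_o^{\Z}$; if $o$ is not integral, this means the leading term. Both $\lm$ and $\lf$ are multiplicative, so they extend to rational functions.

The next lemma shows that $\lm$ is one of the valuations attached to seeds, as in \cite{FO}.

\begin{lemma}\label{reach}
There is a seed $t$ with $\lm(y_{t,k})<1$ for all $k\in\Delta^\circ$. The $x_{t,u}$ have leading coefficient $1$, the $\lm(x_{t,u})$ form a basis of the group of Laurent monomials, and the $\lm(y_{t,k})$ form a basis of the group generated by the $y_k$.
\end{lemma}

\begin{proof}
The second sentence holds for every seed, by induction on mutations. Indeed $\lm(y_{t,k})\ne1$, so the leading term of $1+y_{t,k}$ is $1$ or $\lm(y_{t,k})$.

Recall that a reddening sequence is a sequence of mutations after which all $c$-vectors are nonpositive. Its existence passes to induced subquivers and is invariant under mutation \cite[Section 3]{Mu16}. The mutable part of the hive quiver is isomorphic to its opposite. It is an induced subquiver of the rectangular quiver of a Grassmannian, so it has a reddening sequence by \cite{FS18}.

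Suppose that $t$ is obtained from $t_0$ by mutations at $k_1,\dots,k_j$, and that the $\lm(y_{t,k_i})$ for $i\le j$ all lie on the same side of $1$. We claim that further mutations at $k_1,\dots,k_j$ move them all to the other side. If they are less than $1$, apply a reddening sequence of the subquiver on these vertices. By the separation formula \cite{FZ07}, each new $y$-variable is the monomial in the old ones given by its $c$-vector, times a ratio of polynomials in the old ones with constant term $1$ \cite{DWZ10}. Its leading monomial is therefore greater than $1$. If they are greater than $1$, argue in the same way with their inverses and the opposite quiver.

We now arrange by induction on $j$, mutating only at $k_1,\dots,k_j$, that $\lm(y_{t,k_i})<1$ for $i\le j$. Mutations at $k_1,\dots,k_{j-1}$ change $\lm(y_{t,k_j})$ only by monomials in $y_{k_1},\dots,y_{k_{j-1}}$, so it stays on the same side of $1$ as $y_{k_j}$. If $y_{k_j}<1$, the seed obtained for $j-1$ works. Otherwise we apply the claim to $j-1$ and then to $j$.
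\end{proof}

\begin{proposition}\label{lexprop}
The map $\lm$ is a bijection from $\mathbf B$ to the Laurent monomials, and $\lf(b)$ is a standard monomial for each $b\in\mathbf B$. The set $\mathbf B\cap\T$ is a basis of $\T$, and its leading exponents are the lattice points of a rational polyhedral cone.
\end{proposition}

\begin{proof}
Take $t$ as in Lemma \ref{reach}. Then $\lm(b)=\lm(x_t^{g_t(b)})$, which gives the bijection. The elements of $\mathbf B$ are homogeneous in the rows, so $\mathbf B\cap\T$ is a basis of $\T$. By Theorem \ref{generic}(3) and (4), its leading exponents are the lattice points of a finite union of rational polyhedral cones. They are also the leading exponents of all nonzero elements of $\T$, so they are closed under addition. Hence they are the lattice points of one rational polyhedral cone.

It remains to study $\lf(b)$ when $o$ is integral. Put $\hat x_u=\lf(x_{t,u})$, and note that $\LL$ is closed under $\lf$. At most one index $k$ has $\lm(y_{t,k})\in y_o^{\Z}$, and then $\lm(y_{t,k})=y_o^{\pm1}$. The other $\lm(y_{t,i})$ are smaller than every power of $y_o$. So (\ref{edge}) gives, for $g=g_t(b)$,
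\begin{equation}\label{lfb}
\lf(b)=\hat x^{g}\,\bigl(1+\lf(y_{t,k})\bigr)^{\max(-g_k,0)},
\end{equation}
where the last factor is absent if there is no such $k$.

Taking for $g$ a coordinate vector and its negative, we see that $\hat x_u$ is a unit of $\LL$ for $u\ne k$. Thus $k$ exists, for otherwise no $\lm(b)$ would involve $x_o$. It also follows that $\lf(y_{t,k})$ is a unit, and so equals $y_o^{\pm1}$.

Let $\hat x'_k=\lf(x'_{t,k})$. Both $\hat x_k$ and $\hat x_k'$ lie in $\LL$, and their product is a unit times the irreducible Laurent polynomial $1+y_o$. Up to units and order, they are therefore $x_o^i$ and $x_o^{-i}(1+y_o)$ with $i\in\{0,1\}$. If $i=0$, then again no $\lm(b)$ involves $x_o$. So they are $x_o$ and $x_o'$ up to units and order. By (\ref{lfb}), $\lf(b)$ is a unit times a nonnegative power of one of them.
\end{proof}

\subsection{A Symmetric Order}

Let $\Gamma$ be the free abelian group on the orbits of $u\mapsto\bar u$ in $\Pi$, and let $d$ be its rank. We grade $\C[x_u^{\pm1}:u\in\Pi]$ by $\Gamma$, letting $\deg x_u$ be the orbit of $u$. The involution $\sigma$ preserves this grading, and
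\[
\deg y_{\bar u}=-\deg y_u .
\]
In particular, if $o$ is integral, then $\deg y_o=0$ and $x_o'$ is homogeneous.

Choose a list $w_1,\dots,w_N$ containing one point from each pair $\{u,\bar u\}$ in $\Pi^\circ\setminus\{o\}$, such that
\begin{itemize}
\item[(R1)] the Euclidean distances $|w_k-o|$ are weakly decreasing;
\item[(R2)] no $w_k$ has the form $o-c\,\xi_i$ with $c>0$.
\end{itemize}
This is possible because no two of the three rays in (R2) are opposite.

\begin{example}
For $p=q=4$ we have $o=(2,2,4)$. We may take $w_1=(1,1,6)$ or $w_1=(3,3,2)$. The remaining points must be $(2,3,3)$, $(1,2,5)$ and $(3,1,4)$, in any order.
\end{example}

The elements $\deg y_{w_k}$ are linearly independent. Indeed, if $\prod y_{w_k}^{c_k}$ has degree zero, then $\prod(y_{w_k}/y_{\bar w_k})^{c_k}=1$, and Lemma \ref{support} applies. We can therefore fix a total order on the group $\Gamma$ such that $\sum c_k\deg y_{w_k}>0$ whenever the first nonzero $c_k$ is positive. By (R2),
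\begin{equation}\label{rays}
\deg y_u>0\qquad\text{if } u=o+c\,\xi_i\in\Pi^\circ\text{ and }c>0 .
\end{equation}
Let $\ini(f)$ be the homogeneous component of $f$ of highest degree. The span $\A$ of the $\ini(f)$, $f\in\T$, is the associated graded algebra of $\T$, and it is stable under $\sigma$.

\begin{theorem}\label{symmetric}
The algebra $\A$ has a basis of standard monomials. More precisely:
\begin{enumerate}
\item If $o$ is not integral, then $\A$ is spanned by the Laurent monomials whose exponents lie in a rational polyhedral cone.
\item If $o$ is integral, then $\A=\A_{x_o}+\A_{x_o'}$, where $\A_z$ is spanned by the Laurent monomials in $z$ and the $x_u$, $u\in\Pi\setminus\{o\}$, whose exponents lie in a rational polyhedral cone. Each homogeneous component of $\A$ lies in $\A_{x_o}$ or in $\A_{x_o'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose the lexicographic order of the previous subsection so that
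\[
y_{w_1},\ y_{\bar w_1}^{-1},\ y_{w_2},\ y_{\bar w_2}^{-1},\ \dots,\ y_{w_N},\ y_{\bar w_N}^{-1}
\]
are basis elements of decreasing significance. We claim that
\begin{equation}\label{same}
\ini(b)=\lf(b)\qquad\text{for all }b\in\mathbf B\cap\T .
\end{equation}

Write $b=x^gF_M$. By Lemma \ref{support}, $M$ is supported on $\Pi^\circ$. The two sides of (\ref{same}) select the terms $y^e$ of $F_M$ which maximize lexicographically the sequences
\begin{equation}\label{two}
(e_{w_1}-e_{\bar w_1},\ e_{w_2}-e_{\bar w_2},\ \dots)\quad\text{and}\quad(e_{w_1},\,-e_{\bar w_1},\,e_{w_2},\,-e_{\bar w_2},\ \dots),
\end{equation}
respectively. We describe the maximizing submodules as an interval, as is done for the faces of Harder--Narasimhan polytopes in \cite{BKT14}. Namely, we construct submodules $M_k\subset M_k'$ of $M$ with two properties. First, $M_k'/M_k$ vanishes at $w_1,\bar w_1,\dots,w_k,\bar w_k$. Second, for either sequence in (\ref{two}), the submodules of $M$ which maximize the entries involving these $2k$ points are exactly those between $M_k$ and $M_k'$.

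Start with $M_0=0$ and $M_0'=M$. For the inductive step put $E=M_{k-1}'/M_{k-1}$ and $w=w_k$. By (R1), $E$ vanishes at every point farther from $o$ than $w$. By (R2), we can write
\[
\bar w-w=2(o-w)=\alpha\xi_i+\alpha'\xi_j
\]
with $i\ne j$ and positive integers $\alpha,\alpha'$. The only linear relation among the $\xi$'s is $\xi_1+\xi_2+\xi_3=0$. So every monomial of degree $\bar w-w$ in the three operators contains the $i$-th operator at least $\alpha$ times. As the operators commute, its restriction to $E_w$ factors through $E_{w+\alpha\xi_i}$. Since $\xi_i\cdot\xi_j<0$, we have
\[
|w+\alpha\xi_i-o|=\tfrac12|\alpha\xi_i-\alpha'\xi_j|>\tfrac12|\alpha\xi_i+\alpha'\xi_j|=|w-o|,
\]
and so $E_{w+\alpha\xi_i}=0$.

Thus the submodule of $E$ generated by $E_w$ is contained in the largest submodule of $E$ which vanishes at $\bar w$. Let $M_k\subset M_k'$ be the preimages of these two submodules. The submodules between them are exactly those for which $e_w$ is as large as possible and, at the same time, $e_{\bar w}$ is as small as possible. This completes the induction.

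The quotient $M_N'/M_N$ is supported at $o$, and is zero if $o$ is not integral. If $j$ is its dimension, the maximizing submodules form the Grassmannians of a $j$-dimensional space. They contribute $y^{\dim M_N}(1+y_o)^j\ne0$ to $F_M$. This proves (\ref{same}).

By Proposition \ref{lexprop}, the $\ini(b)$ are standard monomials with distinct leading monomials. They are therefore independent and form a basis of $\A$. A standard monomial is determined by its leading monomial, so it belongs to $\A$ exactly when its leading exponent lies in the cone of that proposition. This gives (1). For (2), let $\A_z$ be the span of the standard monomials in $\A$ which are a unit times a power of $z$. The map $\lm$ identifies the lattice of monomials in $z$ and the $x_u$, $u\neq o$, with $\Z^\Pi$, so $\A_z$ has the stated form. Finally, the $o$-coordinate of the degree is $j$ for a unit times $x_o^j$, and $-j$ for a unit times $(x_o')^j$.
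\end{proof}

To treat both cases together, we use the following convention. When $o$ is not integral, we omit $z$ from all formulas, so that $\A_z=\A$, and we regard the condition $\sigma z=z$ as satisfied.

\section{A valuation on $\HH$}

In this section we show that the restricted minors are Laurent coordinates for $\HH$. The order on $\Gamma$ then defines a valuation, and we determine how the outer automorphisms act on it.

\subsection{The Middle Lines}

Suppose that $n_i=2h$ is even. Write $\xi=\xi_i$, and let $\xi',\xi''$ be the other two of $\xi_1,\xi_2,\xi_3$. The set $\Pi_i=\{u\in\Pi:u_i=h\}$ is a segment in the direction $\xi$. It is symmetric about $o$ and has at least two points. For $u\in\Pi_i$, let $x_u^\dagger\in\C[X]$ be the minor obtained from $x_u$ by using row $h+1$ of the $i$-th block in place of row $h$. We put
\[
r_u=\frac{x_u^\dagger}{x_u},\qquad R_u=\frac{x_{u-\xi'}\,x_{u-\xi''}}{x_u\,x_{u+\xi}},
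\]
the latter when $u+\xi\in\Pi_i$.

\begin{lemma}\label{middle}
Whenever the terms are defined, we have
\begin{equation}\label{pluecker}
r_{u+\xi}-r_u=\pm R_u,\qquad R_{u-\xi}/R_u=y_u,\qquad \sigma(r_u)=-\varepsilon\, r_{\bar u}.
\end{equation}
If $o$ is integral, then
\begin{equation}\label{center}
x_o'=\pm\bigl(x_{o-\xi}\,x^\dagger_{o+\xi}-x_{o+\xi}\,x^\dagger_{o-\xi}\bigr)\in\T,\qquad\sigma(x_o')=\varepsilon\,x_o' .
\end{equation}
\end{lemma}

\begin{proof}
The first identity is a three-term Pl\"ucker relation. For $i=1$ and $u=(h,b,c)$, it is obtained by fixing the first $h-1$, $b$ and $c-1$ rows of the three blocks. The four varying rows are rows $h$ and $h+1$ of the first block, row $b+1$ of the second, and row $c$ of the third. The other values of $i$ are cyclic shifts of this. The second identity follows from $\xi+\xi'+\xi''=0$.

For the third, let $g_s\in SL(V_i)$ add $s$ times row $h+1$ to row $h$. Then $x_u\circ g_s=x_u+sx_u^\dagger$ and $\theta(g_s)=g_{-\varepsilon s}$. So Lemma \ref{involution} gives $\sigma(x_u^\dagger)=-\varepsilon\epsilon_ux_{\bar u}^\dagger$.

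The expression in parentheses in (\ref{center}) is
\[
x_{o-\xi}\,x_{o+\xi}\,(r_{o+\xi}-r_{o-\xi})=(\pm P_o^-\pm P_o^+)/x_o .
\]
It is regular and $\tU$-invariant, so it lies in $\T\subset\LL$. This forces the two signs to agree. The formula for $\sigma(x'_o)$ now follows from (\ref{pluecker}).
\end{proof}

If $o$ is integral, at least one of $x_o$ and $x_o'$ is fixed by $\sigma$. In the orthogonal case $x_o'$ is fixed. In the symplectic case $x_o$ is fixed, because it is nonzero on the Lagrangian spanned by the first halves of the three bases. Since $\sigma z=\pm z$ for $z=x_o,x_o'$, each $\A_z$ is stable under $\sigma$.

\subsection{Laurent Coordinates}

Let $\TT_z$ be the torus with coordinates $z$ and $x_u$, $u\in\Pi\setminus\{o\}$. Let $X_z\subset X$ be the open set on which these functions are nonzero. If $\sigma z=z$, then the fixed locus $\TT_z^\sigma$ is defined by the equations $x_u=\epsilon_ux_{\bar u}$. Its coordinate ring is a $\Gamma$-graded Laurent ring in $d$ variables, whose degrees form a basis of $\Gamma$.

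\begin{proposition}\label{chart}
If $\sigma z=z$, then $Y\cap X_z\cong U\times\TT_z^\sigma$. In particular $\HH\subset\C[\TT_z^\sigma]$, the map $\rho$ is induced by $\TT_z^\sigma\subset\TT_z$, and $\HH$ and $\rho(\T)$ have the same field of fractions.
\end{proposition}

\begin{proof}
The algebra $\T$ lies in $\C[\TT_z]$ and contains the coordinates of $\TT_z$. So Lemma \ref{slice} gives $X_z\cong\tU\times\TT_z$, and the projection to $\TT_z$ commutes with $\sigma$. Let $\omega$ be a point of $\{1\}\times\TT_z^\sigma$. Then $\sigma\omega=g\omega$ for a unique $g\in\tU$, and $\theta(g)=g^{-1}$. Square roots in $\tU$ are unique and are given by a morphism, and $g^{1/2}\omega$ is fixed by $\sigma$. We obtain a section $\TT_z^\sigma\to Y\cap X_z$. Since $\tU$ acts freely, the fixed points in each fiber form one orbit of $\tU^\theta=U$.
\end{proof}

\begin{definition}
For $0\ne f\in\HH$, let $v(f)\in\Gamma$ be the highest degree of a term of $f$ in $\C[\TT_z^\sigma]$. We write $S=S(Y)$ for the semigroup of all values $v(f)$.
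\end{definition}

If both choices of $z$ are allowed they give the same $v$, because $x_o'$ is homogeneous. We extend $v$ multiplicatively to fractions. The level and the $T$-weight of a monomial are linear functions of its degree, and each degree contains one monomial. Hence $v$ is a toric valuation as soon as $S$ is finitely generated.

\subsection{Outer Automorphisms}

Here we consider the orthogonal case. Let $Y$ and $Y'$ be the cones over the two families of Lagrangians. If $o$ is integral, we name them so that $x_o$ does not vanish on $Y$; then $\sigma x_o=x_o$ for the involution attached to $Y$.

For an even block $n_i=2h$, let $\eta_i:\Gamma\to\Z$ give the last coordinate $\mu^i_h$ of the weight. Let $\tau_i$ be the reflection which exchanges the two middle basis vectors of $V_i$. It normalizes $U$ and $T$, and so induces an isomorphism $\tau_i^*:\HH(Y')\to\HH(Y)$. This isomorphism changes the sign of $\mu^i_h$ and preserves the other coordinates of the weight.

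\begin{proposition}\label{outer}
There is an element $\delta_i\in\Gamma$ such that
\[
v(\tau_i^*f)=v(f)+\eta_i(v(f))\,\delta_i
\]
for every nonzero weight vector $f\in\HH(Y')$. Thus the linear map $\gamma\mapsto\gamma+\eta_i(\gamma)\delta_i$ is an automorphism of $\Gamma$ which takes $S(Y')$ onto $S(Y)$.
\end{proposition}

\begin{proof}
We first compute $v(r_u)$ on $Y$, where all the $x_u$ are nonzero by Proposition \ref{chart}. On $Y$ we have $r_{\bar u}=-r_u$. If $o$ is not integral, put $u_0=o-\xi/2$; then (\ref{pluecker}) gives $r_{u_0+\xi}=\pm\frac12R_{u_0}$. If $o$ is integral, put $u_0=o$; then $r_o=0$ and $r_{u_0+\xi}=\pm R_{u_0}$. In both cases, for $j\geq1$,
\[
r_{u_0+j\xi}=cR_{u_0}\pm R_{u_0+\xi}\pm\dots\pm R_{u_0+(j-1)\xi},\qquad c\ne0 .
\]
By (\ref{pluecker}) and (\ref{rays}), the degrees of these terms strictly decrease. Using $r_{\bar u}=-r_u$ once more, we conclude that $v(r_u)=\delta_i:=\deg R_{u_0}$ for all $u\in\Pi_i\setminus\{o\}$.

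On $Y'$ we use the coordinates $x_u$, $u\ne o$, and $z=x_o'$. For $u\in\Pi_i\setminus\{o\}$ we have $\eta_i(\deg x_u)=1$ and $\tau_i^*x_u=r_ux_u$. For $u\notin\Pi_i$ we have $\eta_i(\deg x_u)=0$ and $\tau_i^*x_u=\pm x_u$. By (\ref{center}), $\eta_i(\deg x_o')=0$ and $\tau_i^*x_o'=-x_o'$. So the formula holds for the coordinates, and hence for all Laurent monomials. The monomials of a weight vector have the same $\eta_i$, so their values are all shifted by the same element, and their order is preserved. The last assertion follows because $S(Y)$ and $S(Y')$ both generate $\Gamma$.
\end{proof}

\section{Toric degeneration}

In this section we prove that $S$ is finitely generated, and deduce the results announced in the introduction.

\subsection{Finite Generation}

Let $\HH_+\subset\HH$ be the sum of the weight spaces for which $\mu^1,\mu^2,\mu^3$ are partitions, and let $S_+\subset S$ be its semigroup of values. In the symplectic case $\HH_+=\HH$. In the orthogonal case $S_+$ is defined by $\eta_i\ge0$ for the even blocks.

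\begin{lemma}\label{finite}
The algebra $\HH_+$ is a finite module over $\rho(\T)$.
\end{lemma}

\begin{proof}
We use Luna's theorem \cite{Lu75}: if a reductive group $G$ acts on an affine variety $Z$, and $F\subset G$ is a reductive subgroup, then $Z^F/\!\!/N_G(F)\to Z/\!\!/G$ is finite. Take
\[
Z=X\times\Spec\C[\tK/\tU],\qquad G=\tK\rtimes\langle\theta\rangle,\qquad F=\langle\theta\rangle,
\]
where $\theta$ acts on $X$ by $\sigma$. Here $N_G(F)=K\times F$. So $\C[Z^F]^K$ is finite over $\C[Z]^G$, and hence over $\C[Z]^{\tK}=\T$.

Let $O$ be the closure of the $K$-orbit of the identity coset. Then $Y\times O$ is closed in $Z^F$, so $\C[Y\times O]^K$ is also finite over $\T$. The ring $\C[O]$ is the image of $\C[\tK/\tU]$ in $\C[K/U]$. It is thus the sum of the irreducible summands whose highest weights are restrictions of dominant weights of $\tK$, and these are the triples of partitions. Hence $\C[Y\times O]^K=\HH_+$.
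\end{proof}

The restriction map $\C[\TT_z]\to\C[\TT_z^\sigma]$ of Proposition \ref{chart} is graded, and we denote it by $\rho$ as well. Let $S_0\subset\Gamma$ be the set of degrees which occur in $\rho(\A)$. It consists of the degrees of the monomials in those $\A_z$ for which $\sigma z=z$. By Theorem \ref{symmetric} it is a finitely generated semigroup, and it generates $\Gamma$. If $f\in\T$ and $\rho(\ini f)\ne0$, then $v(\rho f)=\deg\ini f$. Hence $S_0\subset S_+$. In what follows a subscript $\ell$ denotes the part of level $\ell$.

\begin{lemma}\label{count}
We have $\dim\rho(\T)_\ell\le|(S_0)_\ell|+O(\ell^{d-2})$.
\end{lemma}

\begin{proof}
Let $J\subset\A$ and $J_z\subset\A_z$ be the ideals generated by the elements of the form $f-\sigma f$. If $f=\ini(F)$ with $F\in\T$ and $f\ne\sigma f$, then $f-\sigma f=\ini(F-\sigma F)$, and $F-\sigma F$ vanishes on $Y$. So $J$ lies in the initial ideal of $\ker(\rho|_{\T})$, and
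\[
\dim\rho(\T)_\ell\le\dim(\A/J)_\ell .
\]
We have $\dim\rho(\A)_\ell=|(S_0)_\ell|$. By Theorem \ref{symmetric}, the kernel of $\A/J\to\rho(\A)$ is spanned by the images of the finitely generated graded $\A_z$-modules
\[
\mathcal N_z=\ker(\rho|_{\A_z})/J_z .
\]
It suffices to show that the support of $\mathcal N_z$ has dimension at most $d-1$.

This support lies in the fixed locus of $\sigma$ on the toric variety $\Spec\A_z$, and it does not meet the dense torus $\TT_z$. Indeed, if $\sigma z=-z$ then $\TT_z$ has no fixed points. If $\sigma z=z$, then $J_z$ generates the ideal of $\TT_z^\sigma$, which is the kernel of $\rho$ by Proposition \ref{chart}.

Every other fixed point lies in the torus orbit of a proper $\sigma$-stable face $\Phi$ of the cone of $\A_z$. On that orbit $\sigma$ is a group automorphism followed by a translation, so its fixed locus has dimension at most $\dim(\mathbb R\Phi)^\sigma$. The fixed space of $\sigma$ in the whole space of exponents has dimension $d$, and it contains an interior point of the cone. It is therefore not contained in $\mathbb R\Phi$, and $\dim(\mathbb R\Phi)^\sigma\le d-1$.
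\end{proof}

\begin{theorem}\label{fg}
The semigroups $S_+$ and $S_0$ span the same cone, and $S$ is finitely generated. In particular, $v$ is a toric valuation on $\HH$.
\end{theorem}

\begin{proof}
By Lemma \ref{finite} and Proposition \ref{chart}, $\HH_+/\rho(\T)$ is a finitely generated torsion module over the $d$-dimensional domain $\rho(\T)$. Its Hilbert function is thus $O(\ell^{d-2})$. Since $|(S_+)_\ell|=\dim(\HH_+)_\ell$, Lemma \ref{count} shows that $S_+\setminus S_0$ has $O(L^{d-1})$ elements of level at most $L$.

Suppose that some $s\in S_+$ lies outside the cone of $S_0$. Choose a facet whose hyperplane separates $s$ from this cone, and linearly independent elements $s_1,\dots,s_{d-1}$ of $S_0$ in that facet. The elements $c_0s+\sum c_is_i$, for integers $c_0\ge1$ and $c_i\ge0$, are distinct and lie in $S_+\setminus S_0$. The number of them of level at most $L$ grows like $L^d$. This is a contradiction. So the two cones agree, and $S_+$ is finitely generated.

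This finishes the symplectic case. In the orthogonal case the argument applies to both families. For each set $I$ of even blocks, consider the subsemigroup of $S$ on which $\eta_i\le0$ for $i\in I$ and $\eta_i\ge0$ for the other even blocks. Applying Proposition \ref{outer} once for each $i\in I$, we see that it is isomorphic to $S_+(Y)$ or $S_+(Y')$. Thus $S$ is a finite union of finitely generated subsemigroups.
\end{proof}

\begin{remark}
The proof computes the cone of $S$. One starts with the cone in Theorem \ref{generic}(4), applies the tropical mutations along the sequence of Lemma \ref{reach}, and passes to the leading exponents of $\T$. The cones of the $\A_z$ with $\sigma z=z$ then project onto the cone of $S_+$, and Proposition \ref{outer} supplies the other pieces.
\end{remark}

\subsection{The Symplectic Semigroup}

We now determine $S$ in the symplectic case by computing a trace in two ways. The idea of counting fixed tropical points by a twining character is used for tensor products by Hong and Shen \cite{HS15}.

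We recall Jantzen's formula (\cite{Ja73}, \cite{KLP09}) for the involution $\theta$ of $SL_{2h}$ with fixed group $Sp_{2h}$. A $\theta$-stable dominant weight has the form $(\kappa_1,\dots,\kappa_h,-\kappa_h,\dots,-\kappa_1)$, with all $\kappa_j$ in $\Z$ or all in $\frac12+\Z$. Let $\sigma_\kappa$ be the operator on the corresponding irreducible module which intertwines $g$ with $\theta(g)$ and fixes the highest weight vector. Then for $t$ in the diagonal torus of $Sp_{2h}$, the trace $\psi_\kappa(t)$ of $t\sigma_\kappa$ is the character of $Spin_{2h+1}$ with highest weight $\kappa$, evaluated at $(t_1^2,\dots,t_h^2)$. In particular the $\psi_\kappa$ are linearly independent. If $\mu$ is a partition and $\chi_\mu$ is its character for $Sp_{2h}$, then Weyl's formula gives
\begin{equation}\label{twining}
\psi_{\mu+(\frac12,\dots,\frac12)}(t)=\chi_\mu(t^2)\prod_{j=1}^h(t_j+t_j^{-1}).
\end{equation}

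\begin{theorem}\label{saturated}
In the symplectic case $S=C\cap\Gamma$, where $C$ is the cone spanned by $S_0$.
\end{theorem}

\begin{proof}
The space $\C[X]_{2\ell+1}$ is the irreducible $SL(W)$-module with all $\kappa_j=\ell+\frac12$. The vector $x_o^{2\ell+1}$ is fixed by $\sigma$, and is a highest weight vector for a $\theta$-stable Borel subgroup. The space $\C[Y]_\ell$ is the irreducible $Sp(W)$-module with highest weight $(\ell,\dots,\ell)$. Applying (\ref{twining}) to $W$ and then to each $V_i$, we obtain, for $t\in T$,
\[
\tr\bigl(t\sigma,\C[X]_{2\ell+1}\bigr)=\sum_\mu\dim\HH_{\ell,\mu}\ \prod_{i=1}^3\psi_{\mu^i+(\frac12,\dots,\frac12)}(t).
\]
On the other hand, decomposing under $\tK$ shows that this trace equals
\[
\sum_\kappa\tr(\sigma,\T_{2\ell+1,\kappa})\ \prod_{i=1}^3\psi_{\kappa^i}(t),
\]
where $\kappa$ runs over the $\theta$-stable dominant weights of $\tK$. We compare coefficients and add them up. This gives
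\[
|S_\ell|=\dim\HH_\ell=\tr(\sigma,\T_{2\ell+1})=\tr(\sigma,\A_{2\ell+1}).
\]

The involution permutes the standard monomials up to scalars. Call a standard monomial \textit{symmetric} if $x_u$ and $x_{\bar u}$ have the same exponent for all $u$. Only these contribute to the trace. Since $x_o'$ has level $2$, a symmetric standard monomial of odd level involves $x_o$ and not $x_o'$, and so it is fixed by $\sigma$. Hence $|S_\ell|$ is the number of symmetric standard monomials in $\A_{2\ell+1}$.

Now let $\gamma\in C\cap\Gamma$ have level $\ell$. Let $f_\gamma$ be the unique symmetric Laurent monomial in the $x_u$, $u\in\Pi$, of degree $2\gamma$. As $\sigma x_o'=-x_o'$, some positive multiple $j\gamma$ is the degree of a monomial $f\in\A_{x_o}$. Then $f\sigma(f)\in\A_{x_o}$ is proportional to $f_\gamma^{\,j}$. By Theorem \ref{symmetric}, $f_\gamma\in\A_{x_o}$. So $\gamma\mapsto x_of_\gamma$ is an injection from $(C\cap\Gamma)_\ell$ to the symmetric standard monomials in $\A_{2\ell+1}$, and $|(C\cap\Gamma)_\ell|\le|S_\ell|$. Since $S\subset C\cap\Gamma$ by Theorem \ref{fg}, the two sets are equal.
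\end{proof}

\subsection{Flat Deformation}

\begin{theorem}\label{main}
Let $G$ be a connected reductive group whose simple factors are of classical type. Let $H$ be a connected subgroup whose Lie algebra is the fixed algebra of an involution of the Lie algebra of $G$. Then $\B(G,H)$ has a toric valuation. In particular, it is a flat graded deformation of the algebra of a finitely generated semigroup.

For $(SL_{n},Sp_{n})$ and $(Sp_{p+q},Sp_p\times Sp_q)$ the semigroup can be taken to be the set of lattice points of a rational polyhedral cone, so that the limit is a normal toric variety.
\end{theorem}

\begin{proof}
After a central isogeny, the pair is a product of a pair of tori and of irreducible symmetric pairs. The branching algebra of a pair of tori is a group algebra. By Lemma \ref{ops}, it remains to treat the irreducible pairs. By Cartan's classification, each of these is diagonal, or has $H$ a Levi subgroup, or is isogenous to a pair in (\ref{four}). In the first two cases the string parameters of the dual canonical basis define a toric valuation \cite{Ma11}. For the pairs in (\ref{four}) we apply Theorem \ref{fg} and Proposition \ref{reduction}. The last assertion follows in the same way from Theorem \ref{saturated}.
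\end{proof}

The next example shows that normality cannot be required for all pairs.

\begin{example}
The algebra $\B(SL_3,SO_3)$ has dimension $4$, and its weights span a lattice of rank $3$. Let $w$ be the weight for which $\lambda$ is twice the highest root and $\mu$ is the highest weight of $\C^3$. By Elliott's rule \cite{El58}, the components of weights $w$, $2w$ and $3w$ have dimensions $0$, $2$ and $1$.

Suppose that the algebra had a toric degeneration with $S$ saturated. The elements of weight zero in the group generated by $S$ form a subgroup $\Z\zeta$, and the two elements of $S$ of weight $2w$ are $s$ and $s+\zeta$ for some $s$. The group also contains an element of weight $3w-2w=w$. So one of $s$ and $s+\zeta$ is divisible by $2$ in the group, and its half is an element of $S$ of weight $w$. This is a contradiction.
\end{example}

\begin{corollary}
The algebra $\B(G,H)$ has a toric degeneration for each of the following pairs of connected reductive groups.
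\begin{enumerate}
\item The simple factors of $G$ are classical, and $H$ has maximal rank.
\item $G$ is the identity component of $GL(V)$, $O(V)$ or $Sp(V)$, and $H$ is the identity component of the centralizer of a reductive subgroup of that group. This includes the members of reductive dual pairs.
\item $G$ is simple of classical type, and $H$ is spherical.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{ops}(3), it suffices to join $H$ to $G$ by a chain of steps with toric valuations. We may use the pairs of Theorem \ref{main} and Levi subgroups. We may also use steps $L'\subset L$ in which $L'$ contains the derived group of $L$, since $\B(L,L')$ is then the semigroup algebra of the dominant weights of $L$.

In (1), the subgroups of maximal rank in a classical group are products of general linear, orthogonal and symplectic groups attached to a decomposition of the natural module. They are reached by splitting off one summand at a time.

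In (2), $H$ is a product of classical groups, and $V$ is a sum of copies of their natural modules and of the duals of these. So $H$ is reached from $G$ by orthogonal decompositions, Levi subgroups, diagonal embeddings, and the inclusions of $SO_m$ or $Sp_m$ in $GL_m$.

In (3) we use Kr\"amer's classification \cite{Kr79}. Apart from symmetric subgroups, Levi subgroups and their derived groups, the list consists of $Sp_{2m}$ and $\C^*\cdot Sp_{2m}$ in $SL_{2m+1}$, of $Spin_7\subset SO_9$ and $SO_2\times Spin_7\subset SO_{10}$, and of $G_2$ in $SO_7$ and $SO_8$. The inclusion $Spin_7\subset SO_8$ is symmetric at the level of Lie algebras, by triality. The only further step needed is therefore $G_2\subset SO_7$, for which a finitely generated value semigroup is given in \cite{Go24}.
\end{proof}

\end{document}
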